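\documentclass[preprint,aps,pra,amsmath,amssymb]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\br{{\bf r}}
\def\bv{{\bf v}}
\def\bV{{\bf V}}
\def\bb{{\bf b}}
\def\bP{{\bf P}}
\def\bmp{{\bf m}_p}
\def\tn{\tilde n}
\def\tN{\tilde N}
\def\Ue{U_{\rm ext}}
\def\HG{\hat H_{\rm GP}}

\begin{document}

\title{Conservative and reversible $N$-body simulations of Bose-condensed
gases at finite temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a test-particle method for the ZGN equations, which couple a
Gross-Pitaevskii equation for a condensate to a kinetic equation for its
thermal cloud. The standard method, due to Jackson and Zaremba, relies on a
binned estimate of the phase-space density. It conserves the atom number
only statistically, and only approximately balances the collisions into and
out of the condensate. In the present method each test particle carries an
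integer multiplicity, and stimulated scattering adds to the multiplicity of
a particle that is already there. No binning in momentum is needed. For any
number of test particles, we prove that atom number and energy are
conserved on every trajectory. We also prove that the collisions satisfy
detailed balance with respect to an explicit Bose Gibbs measure, which the
collisionless motion preserves as well. Finally, on a fixed mesh and with a
velocity cutoff, we prove convergence to smooth nonequilibrium solutions.
The error is of order $\delta^2+\sqrt w$, where $\delta$ is the width of
the collision kernel and the particle weight $w$ is small compared with a
power of $\delta$.
\end{abstract}
\maketitle

\section{Introduction}

A trapped Bose gas below its transition temperature consists of a coherent
condensate and a cloud of thermally excited atoms
\cite{anderson95,davis95,dalfovo99}. The two components push on each other
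through their mean fields and exchange atoms in collisions. Both couplings
contribute to the damping of collective modes, and the second drives the
growth of the condensate. The theory of Zaremba, Griffin and Nikuni (ZGN)
\cite{zaremba99,book} includes them by joining a generalized
Gross-Pitaevskii (GP) equation to a Boltzmann equation with Bose
statistics.

Jackson and Zaremba (JZ) \cite{jz} made this theory computable. They
represented the cloud by test particles, sampled the collision integrals by
a Monte Carlo method, and propagated the condensate on a mesh. Their scheme
accounted for experiments on scissors and quadrupole modes
\cite{jz01,jz02}. It remains the basis of later work \cite{allen}, including
studies of mixtures \cite{lee} and of the monopole mode in an isotropic
trap \cite{straatsma}. JZ also recorded its limitations. The total atom
number is conserved only up to statistical fluctuations. A collision into
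the condensate removes a test particle that only approximately fits the
kinematics. The equilibrium rates into and out of the condensate differed
by about 1\% in their test, and a simulation drifts to a numerical
equilibrium that is not known in advance. Lastly, the Bose factors are read
from a phase-space histogram, which they identified as the main source of
error in the rates.

Estimated occupation numbers are also used in other particle methods for
quantum gases \cite{garcia,zhou}. For fermions, their noise is known to
drive a simulation toward a classical distribution \cite{zhang}, and groups
of test particles have been moved together in order to control the
fluctuations \cite{rizzo}. Exact detailed balance does hold for the quantum
Boltzmann master equation \cite{gardiner,jaksch}, in a form with discrete
levels and without streaming or mean fields. Conservative deterministic
solvers exist for the homogeneous isotropic gas \cite{markowich}.
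Convergence of particle systems has been proved for classical gases
\cite{wagner} and for homogeneous fermions \cite{colangeli}. We know of no
particle method for the ZGN equations that has an exactly known stationary
state or a proof of convergence.

In this paper we give a method that has both, and that conserves atom
number and energy exactly. The obstacle is that Bose-enhanced collisions
produce occupation fluctuations proportional to $f(1+f)$, whereas
independent points streaming through phase space keep Poisson statistics.
We reconcile the two by giving each test particle an integer multiplicity.
The statistics behind this choice are those of Feynman's permutation cycles
\cite{feynman}, known in probability theory as the P\'olya sum or Pascal
process \cite{zessin}. Floreani {\it et al.}\ \cite{floreani} showed that
this process is reversible for a dynamics in which particles jump singly,
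either to new points or onto one another. Theirs is the closest precedent
for our construction, but it has no binary collisions, no conservation of
energy or momentum, and no condensate. To include these we combine a
rescaling of velocities, a familiar way of restoring moments (see, e.g.,
\cite{carrillo}), with the Jacobian weighting of reversible-jump Monte
Carlo \cite{green}.

Section~\ref{sec:zgn} recalls the ZGN equations and Sec.~\ref{sec:numer}
defines the method. Section~\ref{sec:results} gives the results, first in
equilibrium and then away from it, and the proofs are completed in two
appendices. The work is analytical, and no simulations are reported.

\section{The ZGN formalism}
\label{sec:zgn}

We set $\hbar$, the atomic mass and a convenient length equal to one. The
condensate wavefunction $\Phi$ and the thermal distribution $f(\br,\bv,t)$
obey \cite{zaremba99}
\begin{align}
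 i\partial_t\Phi&=(\HG-iR)\Phi ,\qquad
 \HG=-\tfrac12\nabla^2+\Ue+g(n_c+2\tn), \label{gp}\\
 \partial_tf&+\bv\cdot\nabla f-\nabla U\cdot\nabla_\bv f=C_{12}+C_{22}.
 \label{kin}
\end{align}
Here $g>0$, $n_c=|\Phi|^2$, $\tn=\int f\,[d\bv]$ with
$[d\bv]=d\bv/(2\pi)^3$, and $U=\Ue+2g(n_c+\tn)$. The source term is given
by $2n_cR=\int C_{12}[d\bv]$.

We collect momentum and energy into a four-component vector. For a thermal
atom it is $u=(\bv,\epsilon)$, with $\epsilon=v^2/2+U$. For a condensate
atom it is
\begin{equation}
 u_c=(\bv_c,\epsilon_c)={\rm Re}\left(\frac{-i\nabla\Phi}{\Phi},
 \frac{\HG\Phi}{\Phi}\right).
\end{equation}
The collision terms are then specified by their action on a test function
$\varphi$:
\begin{align}
 \int\varphi C_{22}[d\bv]&=\frac{\bar\sigma}{2}\int
 \delta^4(u_3+u_4-u_1-u_2)f_1f_2(1+f_3)(1+f_4)\nonumber\\
 &\qquad\times(\varphi_3+\varphi_4-\varphi_1-\varphi_2)\prod_l[d\bv_l],
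 \label{c22}\\
 \int\varphi C_{12}[d\bv]&=\bar\sigma n_c\int\delta^4(u_3+u_4-u_2-u_c)
 \bigl[f_2(1+f_3)(1+f_4)-(1+f_2)f_3f_4\bigr]\nonumber\\
 &\qquad\times(\varphi_3+\varphi_4-\varphi_2)\prod_l[d\bv_l].
 \label{c12}
\end{align}
The constant is $\bar\sigma=64\pi^5\sigma$, where $\sigma$ is the bosonic
cross-section. The two terms in the square bracket of (\ref{c12}) describe
``out'' and ``in'' collisions, which take an atom from the condensate or
add one to it.

\section{Numerical methods}
\label{sec:numer}

\subsection{The condensate and the test particles}

The gas is placed in a periodic box with a smooth trap potential $\Ue$. We
write $z=(\br,\bv)$, $\lambda(dz)=d\br\,[d\bv]$, and
$\langle\varphi,\nu\rangle=\int\varphi\,d\nu$. The condensate lives on a
mesh $\br_j$ of spacing $\Delta$, with
\[
 \psi_j=\Delta^{3/2}\Phi(\br_j),\qquad N_j=|\psi_j|^2,\qquad
 n_{cj}=N_j/\Delta^3 .
\]
Hermitian matrices $\hat T\ge0$ and $\hat\bP$ represent $-\nabla^2/2$ and
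$-i\nabla$, either spectrally or by finite differences.

The cloud is a finite list of test particles. Particle $i$ has coordinates
$z_i$ and a multiplicity $k_i\in\{1,2,\dots\}$, and it stands for $wk_i$
atoms. The weight $w>0$ is fixed. The cloud is thus described by the
measure
\begin{equation}
 \nu=w\sum_ik_i\,\delta_{z_i},
\end{equation}
which takes the place of $f\lambda$.

Particles and mesh communicate through smooth functions
$S_j(\br)=S(\br-\br_j)\ge0$ with $\int S\,d\br=1$ and
$\Delta^3\sum_jS_j=1$. An example is the cloud-in-cell weight
\cite{hockney} convolved with a smooth bump. The thermal density on the
mesh is $\tn_j=\langle S_j,\nu\rangle$. The total number, momentum and
energy are
\begin{align}
 N&=\sum_jN_j+\langle1,\nu\rangle,\qquad
 \bP=\psi^\dagger\hat\bP\psi+\langle\bv,\nu\rangle,\\
 E&=\psi^\dagger\hat T\psi+\sum_j\Ue(\br_j)N_j
 +\langle\tfrac12v^2+\Ue,\nu\rangle
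 +g\Delta^3\sum_j\bigl(\tfrac12n_{cj}^2+2n_{cj}\tn_j+\tn_j^2\bigr).
 \label{energy}
\end{align}

\subsection{Collisionless evolution}

Between collisions the multiplicities are constant, and the system follows
the Hamiltonian flow of (\ref{energy}):
\begin{equation}
 i\dot\psi=\HG\psi,\qquad \dot\br_i=\bv_i,\qquad
 \dot\bv_i=-\nabla U(\br_i). \label{flow}
\end{equation}
From now on
\begin{equation}
 \HG=\hat T+{\rm diag}\bigl[\Ue(\br_j)+g(n_{cj}+2\tn_j)\bigr],\qquad
 U=\Ue+2g\Delta^3\sum_j(n_{cj}+\tn_j)S_j .
\end{equation}
The flow conserves $N$, $E$ and volume in the variables
$(\psi,z_1,z_2,\dots)$. A particle moves in the same way whatever its
multiplicity.

\subsection{Collisions}

A collision belongs to a channel $\alpha=(j,p,q)$. Here $j$ is a mesh
point, and $p$ and $q$ count the incoming and outgoing thermal atoms. The
case $(p,q)=(2,2)$ is a $C_{22}$ collision, $(1,2)$ is an out collision and
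$(2,1)$ is an in collision.

The incoming points $x_1,\dots,x_p$ are test particles. Each outgoing point
$y_1,\dots,y_q$ is either a test particle or a new point, which we enter in
the list with multiplicity zero. We denote these $d=p+q$ points
collectively by $z_l=(\br_l,\bv_l)$. A collision consists of a transfer
followed by a correction.

\subsubsection{Transfer}

The multiplicity is lowered by one at each $x_l$ and raised by one at each
$y_l$. At the same time $\psi_j$ is multiplied by a positive factor, so
that
\begin{equation}
 N_j\to N_j+(p-q)w .
\end{equation}
This leaves $N$ unchanged. Let $wm=w(\bmp,m_E)$ be the exact change in
$(\bP,E)$ caused by the transfer. We call $m$ the mismatch. If $\psi_j\ne0$,
expansion of $\bP$ and $E$ gives $m=m^0+O(w)$, where
\begin{equation}
 m^0=\sum_lu(y_l)-\sum_lu(x_l)+(p-q)u_{cj},\qquad
 u_{cj}={\rm Re}\,\frac{\bigl((\hat\bP\psi)_j,(\HG\psi)_j\bigr)}{\psi_j}.
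 \label{m0}
\end{equation}
Up to sign, $m^0$ is the argument of the delta functions in (\ref{c22})
and (\ref{c12}). In particular, it includes the quantum pressure.

\subsubsection{Correction}

The mismatch is removed by shifting and rescaling the velocities. Let
\[
 \tN=\langle1,\nu\rangle,\qquad \bV=\langle\bv,\nu\rangle/\tN,\qquad
 \Theta=\tfrac12\langle|\bv-\bV|^2,\nu\rangle
\]
be the number, mean velocity and internal kinetic energy of the cloud
before the transfer. Let $\tN'$, $\bV_1$, $\Theta_1$ be their values after
it. Define
\begin{equation}
 \bV'=\bV_1-\frac{w\bmp}{\tN'},\qquad
 \Theta'=\Theta_1-w\Bigl[m_E-\tfrac12\bmp\cdot(\bV_1+\bV')\Bigr],\qquad
 a=\sqrt{\Theta'/\Theta_1}. \label{corr1}
\end{equation}
Every velocity in the list is replaced by
\begin{equation}
 \bv_i'=\bV'+a(\bv_i-\bV_1). \label{corr2}
\end{equation}
Entries of multiplicity zero take part in this step and are deleted
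afterwards. The collision is {\it allowed} if $\Theta$, $\Theta_1$ and
$\Theta'$ are positive and, for $p\neq q$, if $N_j$ is positive before and
after.

Let $n$ be the number of entries in the list during the collision. We show
in Appendix~\ref{app:balance} that the map (\ref{corr2}) of their $3n$
velocity components has the Jacobian
\begin{equation}
 J=\Bigl(\frac{\tN}{\tN'}\Bigr)^3a^{3n-3}\,\frac{\Theta}{\Theta'} .
 \label{jac}
\end{equation}
Each allowed collision has a reverse. It starts from the final state and
exchanges the roles of the (corrected) incoming and outgoing points.

\subsubsection{Rates}

We broaden the delta functions to $\eta_\delta(s)=\delta^{-4}\eta(s/\delta)$,
$s\in\mathbb R^4$. The function $\eta$ is even, has unit integral and
vanishes for $|s|\ge1$. We also introduce a symmetric cutoff
$\chi(\bv_1,\dots,\bv_d)\in[0,1]$, which vanishes unless
\[
 |\bv_l|\le\Lambda\quad\text{and}\quad|\bv_l-\bv_{l'}|\ge1/\Lambda
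 \quad\text{for all } l\ne l' .
\]
Both $\eta$ and $\chi$ are taken to be squares of smooth non-negative
functions. The cutoff ensures that the $d$ points are distinct. Put
\begin{equation}
 K=B_\alpha\,\chi\,\eta_\delta(m)\prod_{l=1}^dS_j(\br_l),\qquad
 B_\alpha=\begin{cases}\bar\sigma\Delta^3/2,&p=q,\\
 \bar\sigma N_j,&p\ne q,\end{cases}
\end{equation}
and let $K^\dagger$ be the same quantity for the reverse collision. We set
\begin{equation}
 W=(KK^\dagger J)^{1/2} \label{W}
\end{equation}
if the collision is allowed and $\frac12\le J\le2$, and $W=0$ otherwise.
Collisions in channel $\alpha$ occur at the rate
\begin{equation}
 \frac Ww\,\prod_{l=1}^p\nu(dx_l)\prod_{l=1}^q(\lambda+\nu)(dy_l).
 \label{rate}
\end{equation}
The measure $\lambda+\nu$ is the Bose factor $1+f$. Its first term creates
a new particle, and its second adds to an existing particle in proportion
to the multiplicity. The value of $f$ is never required.

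\subsection{Overview}

To start from a distribution $f_0$, one draws for each $k$ an independent
Poisson sample of particles of multiplicity $k$, with intensity
\begin{equation}
 \frac1{wk}\Bigl(\frac{f_0}{1+f_0}\Bigr)^k\lambda(dz). \label{init}
\end{equation}
Summing the geometric series shows that $\langle\varphi,\nu\rangle$ has
mean and variance
\begin{equation}
 \int\varphi f_0\,d\lambda,\qquad w\int\varphi^2f_0(1+f_0)\,d\lambda .
 \label{var}
\end{equation}

The flow (\ref{flow}) is then interrupted by collisions with the rates
(\ref{rate}). At fixed $N$ the total rate is bounded, so the process is
defined for all times and can be sampled by rejection. The correction need
not be applied particle by particle. It is enough to store the accumulated
affine map of the velocities.

Our results concern this continuous-time process. In a code one would split
$E$ into its kinetic and potential parts, each of which generates an
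exactly solvable flow. Such a splitting still conserves $N$ and volume
exactly. Its usual time-step error is then the only error in $E$.

\section{Results}
\label{sec:results}

\subsection{Equilibrium collision rates}

A state consists of $\psi$ and an unordered list of particles. On the
states we define the measure
\begin{equation}
 d\rho=\prod_jd^2\psi_j\;\sum_{n\ge0}\frac1{n!}\sum_{k_1,\dots,k_n\ge1}
 \prod_{i=1}^n\frac{\lambda(dz_i)}{wk_i}. \label{rho}
\end{equation}

\begin{theorem}\label{th:exact}
For all $w>0$ and $\delta>0$, and for every mesh and cutoff, the following
hold.

(a) Each collision conserves $N$, $\bP$ and $E$. Hence $N$ and $E$ are
constant on every trajectory.

(b) Let $\pi$ be any probability measure of the form
$d\pi=G(N,E)\,d\rho$. Under $\pi$, any set of collisions occurs at the same
mean rate as the set of their reverses. In particular, the mean in and out
rates are equal at every mesh point.

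(c) Such a measure $\pi$ is stationary for the complete dynamics. If
$\pi_t$ is the law of the simulation started from any initial ensemble, the
relative entropy $\int\ln(d\pi_t/d\pi)\,d\pi_t$ never increases.
\end{theorem}

For part (a), note that (\ref{corr2}) gives the cloud the mean velocity
$\bV'$ and the internal energy $\Theta'$. By (\ref{corr1}), it changes the
momentum of the cloud by $-w\bmp$. It changes the kinetic energy
$\tN'V_1^2/2+\Theta_1$ by $-wm_E$. This cancels the mismatch, and no other
term of $\bP$ or $E$ involves the velocities. Parts (b) and (c) are proved
in Appendix~\ref{app:balance}.

The most useful stationary state is the grand canonical ensemble
\begin{equation}
 d\pi\propto e^{-\beta(E-\mu N)/w}\,d\rho . \label{gibbs}
\end{equation}
It is normalizable for all $\beta>0$ and all $\mu$. Indeed, the
Cauchy-Schwarz inequality shows that the interaction term of (\ref{energy})
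is at least $gN^2/2$ divided by the volume of the box. Therefore
$E-\mu N\ge\langle v^2/2,\nu\rangle+N-C$ for some constant $C$. The
resulting bound on the partition function is a Gaussian integral over
$\psi$ times
\[
 e^{\beta C/w}\exp\Bigl[\sum_k\frac1{wk}\int
 e^{-\beta k(v^2/2+1)}d\lambda\Bigr]<\infty .
\]

The mean distribution in this state follows in one step. Adding a particle
of multiplicity $k$ at $z$ raises the energy by
\[
 wk\,\epsilon(z)+w^2k^2\gamma(\br),\qquad
 \gamma(\br)=g\Delta^3\sum_jS_j(\br)^2 .
\]
Its weight $wk$ in $\nu$ cancels the factor $1/wk$ in (\ref{rho}). With a
bar denoting the average over $\pi$, we obtain
\begin{equation}
 \overline{\nu(dz)}=\lambda(dz)\sum_{k\ge1}
 \overline{e^{-k\beta[\epsilon(z)-\mu]}}\;e^{-\beta wk^2\gamma(\br)} .
 \label{bose}
\end{equation}
This is the Bose series in the fluctuating mean field, with an explicit
self-energy proportional to $w$. An integration by parts in $\psi_j^*$
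gives the companion identity
\begin{equation}
 \overline{\psi_j^*\,[(\HG-\mu)\psi]_j}=w/\beta , \label{equi}
\end{equation}
which is the averaged stationary GP equation with a source proportional to
$w$. Equations (\ref{bose}) and (\ref{equi}) hold exactly at finite $w$.

Suppose that the mean fields are switched off while the collisions are
kept, and that $\mu<\min\Ue$. The cloud in (\ref{gibbs}) is then precisely
the sample (\ref{init}), with $f_0=[e^{\beta(\epsilon-\mu)}-1]^{-1}$. Its
mean is the Bose distribution for every $w$, however strongly that
distribution is peaked. For $w=1$, the variance (\ref{var}) is also that of
the semiclassical ideal Bose gas.

\subsection{Nonequilibrium dynamics}

We next compare the simulation with the ZGN equations on the same mesh. Let
$\zeta=(\psi,\{\tn_j\})$, which determines $U$, $u_{cj}$ and $B_\alpha$.
For a weight $h$ on $\mathbb R^4$, define
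\begin{align}
 d\Gamma_\alpha[h,\zeta,\nu]&=B_\alpha\,\chi\,h(m^0)\prod_{l=1}^dS_j(\br_l)
 \prod_{l=1}^p\nu(dx_l)\prod_{l=1}^q(\lambda+\nu)(dy_l),\label{Gamma}\\
 Q[h,\zeta,\nu]&=\sum_\alpha\int\Bigl(\sum_l\delta_{y_l}
 -\sum_l\delta_{x_l}\Bigr)\,d\Gamma_\alpha[h,\zeta,\nu].
\end{align}
We write $\Gamma_\alpha$ for the integral of (\ref{Gamma}), and we identify
a function $f$ with the measure $f\lambda$. The mesh ZGN equations are
\begin{equation}
\begin{split}
 &\partial_tf+\bv\cdot\nabla f-\nabla U\cdot\nabla_\bv f
 =Q[\delta^4,\zeta,f],\\
 &i\dot\psi_j=(\HG\psi)_j-iR_j\psi_j,\qquad
 2N_jR_j=\bigl(\Gamma_{(j,1,2)}-\Gamma_{(j,2,1)}\bigr)[\delta^4,\zeta,f].
\end{split}\label{mesh}
\end{equation}
The delta functions here are sharp. Replacing $S_j$ by
$\delta(\br-\br_j)$, sums over $j$ by integrals, and $\chi$ by one turns
(\ref{mesh}) into (\ref{gp})--(\ref{c12}) term by term.

We measure errors in the norm
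$\|X\|_*=\sup|\langle\varphi,X\rangle|$, where the supremum is over
$\|\varphi\|_{C^4}\le1$. This norm controls all smooth observables, such as
the widths used to follow a collective mode.

\begin{theorem}\label{th:conv}
Fix the mesh and the cutoff. Let $(f,\psi^0)$ solve (\ref{mesh}) for
$0\le t\le t_*$. Assume that $f\ge0$ has positive mass, bounded support in
$\bv$, and phase-space derivatives up to order six that are continuous in
$(t,z)$. Assume also that no $\psi^0_j$ vanishes. Start the simulation from
$\psi^0(0)$ and the sample (\ref{init}), with $f_0=f|_{t=0}$.

There are constants $c,C,\delta_0>0$, independent of $w$ and $\delta$, with
the following property. If $\delta\le\delta_0$ and
$1\le L\le c\,\delta^{12}/\sqrt w$, then
\begin{equation}
 \sup_{t\le t_*}\Bigl(\|\nu_t-f_t\|_*+|\psi(t)-\psi^0(t)|\Bigr)
 \le C\bigl(\delta^2+L\sqrt w\bigr)
\end{equation}
with probability at least $1-C/L^2$.
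\end{theorem}

The proof is given in Appendix~\ref{app:conv}. The theorem requires neither
closeness to equilibrium nor small occupation numbers. For smooth compactly
supported data with all $\psi_j\ne0$, a solution of the required kind
exists at least for a short time, by Picard iteration with
Lemma~\ref{lem} below. The estimate then holds for as long as the solution
keeps these properties.

The sampling error has the usual Monte Carlo size $\sqrt w$, with a
constant that does not grow as the kernel narrows. The reason is that the
collision operator, linearized about a smooth distribution, is bounded
uniformly in $\delta$. Taking $\delta=w^{1/26}$ and $L=c/\delta$ gives an
error $O(w^{1/13})$ with probability $1-O(w^{1/13})$. The condition
relating $w$ to $\delta$ comes from a crude bound on the nonlinear terms,
and we do not claim that it is sharp.

\section{Conclusions}

We have given an $N$-body method for the ZGN equations that removes the
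structural errors of the JZ scheme. Atom number and energy are conserved on
each trajectory, and collisions into and out of the condensate balance
exactly in equilibrium. The stationary states are known explicitly for any
number of test particles. The method needs no phase-space histogram and no
substitute collision partner, and it converges to the kinetic equations at
an algebraic rate.

These properties have a cost. At a given $w$, the variance (\ref{var})
exceeds that of independent sampling by the factor $1+f$. The correction is
also nonlocal, although Appendix~\ref{app:conv} shows that its cumulative
effect lies within the error of Theorem~\ref{th:conv}. It can be confined
to the particles in the support of $S_j$, with $\tN$, $\bV$, $\Theta$ and
$n$ referring to that subset. The proof of Theorem~\ref{th:exact} is then
unchanged, but we have proved Theorem~\ref{th:conv} only for the global
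version.

Several questions remain. We have not shown that every initial state
relaxes to equilibrium. Nor have we taken the limits $\Delta\to0$ and
$\Lambda\to\infty$, which would require a stability theory for the
continuum ZGN equations. Finally, the efficiency of the method has yet to
be tested. The monopole mode studied in Refs.~\cite{jz,straatsma} would be
a natural first case.

\appendix

\section{Detailed balance}
\label{app:balance}

We first check that the reverse of an allowed collision undoes it. The
reverse transfer restores $\psi$ and the multiplicities. The reverse
correction restores $\bP$ and $E$, and hence the original $\bV$ and
$\Theta$. All relative velocities were multiplied by $a$ in the forward
collision, so the internal energy after the reverse transfer is
$a^2\Theta>0$. The reverse collision is therefore allowed, has scale factor
$1/a$, and returns every velocity to its original value.

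Next we derive (\ref{jac}). Hold $\psi$, the positions and the
multiplicities fixed. Before the collision use the coordinates $(\bV,\xi)$,
where $\xi=(\bv_i-\bv_n)_{i<n}\in\mathbb R^{3n-3}$, and after it use
$(\bV',\xi')$. Both are linear coordinates with unit Jacobian, and
$\xi'=a\xi$. Conservation of $\bP$ gives $\tN'\bV'=\tN\bV+{\rm const}$,
which contributes the factor $(\tN/\tN')^3$.

The internal energies $\Theta(\xi)$ and $\Theta_1(\xi)$ are quadratic forms
in $\xi$. At fixed $\bV$, conservation of $E$ reads
\[
 \Theta_1(\xi')=\Theta(\xi)+{\rm const}.
\]
The direction of $\xi$ is unchanged. Differentiating along that direction
gives
\[
 \frac{d|\xi'|}{d|\xi|}=\frac{\Theta}{a\Theta_1}=\frac{a\Theta}{\Theta'} .
\]
The $3n-4$ angular directions each contribute a factor $a$, and
(\ref{jac}) follows. The reverse collision has Jacobian $1/J$, so the
condition $\frac12\le J\le2$ is symmetric. By (\ref{W}), its weight
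$W^\dagger$ satisfies
\begin{equation}
 W^\dagger J=W . \label{WJ}
\end{equation}

Now multiply the rate (\ref{rate}) by the measure (\ref{rho}). An existing
particle that takes part in the collision has weight $\lambda(dz)/wk$ in
(\ref{rho}) and weight $wk$ in (\ref{rate}). The product is $\lambda(dz)$,
which is also the weight of a new point. Selecting the participants in
order converts $1/n!$ into the corresponding factor for the spectators.

Let $\kappa_l\ge0$ be the multiplicity at $z_l$, not counting the unit that
is transferred. An incoming point thus has multiplicity $\kappa_l+1$ before
the collision and $\kappa_l$ after it. For an outgoing point the order is
reversed. The flux of collisions in channel $\alpha$ is then
\begin{equation}
 \frac Ww\;d\rho(\psi,\text{spectators})\sum_{\kappa_1,\dots,\kappa_d\ge0}
 \prod_{l=1}^d\lambda(dz_l). \label{flux}
\end{equation}
Apart from $W$, this expression makes no distinction between incoming and
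outgoing points.

Passing to the reverse collision leaves the $\kappa_l$ and all positions
unchanged. It translates $N_j$ at fixed phase, independently of the
velocities, and this preserves $d^2\psi_j=\frac12dN_j\,d(\arg\psi_j)$. It
multiplies the velocity volume by $J$. By (\ref{WJ}), it therefore carries
the flux (\ref{flux}) of channel $(j,p,q)$ into that of channel $(j,q,p)$.
Since $N$ and $E$ are conserved, the same is true after multiplication by
$G(N,E)$. This proves part (b) of Theorem~\ref{th:exact}.

For part (c), restrict $\pi$ to an invariant set $N\le N_0$. On this set
the collision generator ${\cal L}_c$ is bounded, and (b) gives
$\int{\cal L}_c\phi\,d\pi=0$ for every bounded observable $\phi$. The
evolution ${\cal T}_t$ of observables under the flow (\ref{flow}) preserves
integrals with respect to $\pi$. The full evolution ${\cal P}_t$ satisfies
\[
 {\cal P}_t\phi={\cal T}_t\phi+\int_0^t{\cal T}_{t-t'}{\cal L}_c
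 {\cal P}_{t'}\phi\,dt' .
\]
Integrating against $\pi$ gives
$\int{\cal P}_t\phi\,d\pi=\int\phi\,d\pi$, and we let $N_0\to\infty$.
Finally, by Jensen's inequality, the relative entropy of two laws cannot
increase when the same Markov kernel is applied to both. This completes the
proof.

\section{Convergence}
\label{app:conv}

Throughout, $C$ denotes constants that do not depend on $w$, $\delta$ or
$L$. We take $c\le1$, so that $w\le\delta^{24}$. A superscript $0$ marks
quantities belonging to the solution $(f,\psi^0)$. We restrict $\zeta$ to a
small closed neighborhood of the curve $\zeta^0(t)$ on which no $\psi_j$
vanishes. There $U$, $u_{cj}$ and $B_\alpha$ are smooth functions of
$\zeta$.

\subsection{Bounds on the collision operator}

\begin{lemma}\label{lem}
Let $F_2,\dots,F_d$ be $C^\ell$ functions. Then
\[
 I(z_1,s,\zeta)=B_\alpha\int\chi\,\delta^4(m^0-s)\prod_{l=1}^dS_j(\br_l)
 \prod_{l=2}^dF_l(z_l)\lambda(dz_l)
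\]
is $C^\ell$ jointly in $(z_1,s,\zeta)$ for $|s|\le1$, with norm at most
$C\prod_l\|F_l\|_{C^\ell}$. The same holds with any other point in place
of $z_1$.
\end{lemma}

{\it Proof.} The differential of $m^0$ with respect to $\bv_2$ and $\bv_3$
is
\[
 \pm(d\bv_2,\bv_2\cdot d\bv_2)\pm(d\bv_3,\bv_3\cdot d\bv_3).
\]
It has rank four when $\bv_2\ne\bv_3$, as is the case on the compact
support of $\chi$. Take a finite partition of unity such that, on each
patch, four velocity components can be replaced by $m^0$ as integration
variables. This change of variables is smooth in $\zeta$ and in the
remaining coordinates. After the delta function is integrated out, $I$ is a
finite sum of integrals over fixed bounded domains. Each integrand is a
smooth function times the $F_l$ evaluated at smooth functions of
$(z_1,s,\zeta)$ and the integration variables. Differentiation under the
integral gives the bound. \hfill$\Box$

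Call a weight $h$ {\it admissible} if it vanishes for $|s|>\delta$ and its
derivatives of order $i\le16$ are bounded by $C\delta^{-4-i}$. Then
$\int|h|\le C$. Write $h(m^0)=\int h(s)\delta^4(m^0-s)\,ds$. Since $Q$ is a
polynomial in the distribution, the lemma gives
\begin{equation}
 \|Q[h,\zeta,F]-Q[h,\zeta,f]\|_{C^4}\le C\|F-f\|_{C^4} \label{strong}
\end{equation}
for $F$ in a bounded subset of $C^4$. Suppose in addition that
\begin{equation}
 \int h\,ds=1+O(\delta^2),\qquad\int s\,h\,ds=O(\delta^2). \label{mom}
\end{equation}
A Taylor expansion in $s$, using the lemma with $\ell=6$, then gives
\begin{equation}
 \|Q[h,\zeta,f]-Q[\delta^4,\zeta^0,f]\|_{C^4}
 \le C\bigl(\delta^2+|\zeta-\zeta^0|\bigr). \label{cons}
\end{equation}

We also need a bound for particle distributions. Let $F$ be bounded in
$C^4$, and let $X=\nu-F$ satisfy $\|X\|_*\le\delta^{12}$. Then
\begin{equation}
 \|Q[h,\zeta,\nu]-Q[h,\zeta,F]\|_*\le C\|X\|_* . \label{weak}
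\end{equation}
To see this, apply the difference to a test function $\varphi$ and expand
in powers of $X$. In a term linear in $X$, integrate first over the other
points. They carry the factors $F$ or $1+F$, and possibly $\varphi$. By the
lemma, $X$ then acts on a function whose $C^4$ norm is bounded uniformly in
$\delta$.

In a term of degree $i=2,3,4$, the kernel is differentiated at most four
times in each of $i$ points. Such a term is at most
$C\delta^{-4-4i}\|X\|_*^i$. This is bounded by $C\|X\|_*$, because
$12(i-1)\ge4+4i$. The same arguments prove (\ref{strong}), (\ref{cons}) and
(\ref{weak}) for the total rates $\Gamma_\alpha$.

\subsection{A comparison distribution}

As in the theory of moderately interacting particles \cite{oelschlager}, we
must treat a kernel that narrows as the sample grows. We do so by
introducing a smooth distribution that is driven by the fields of the
simulation itself.

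Let $\bv\mapsto A_t\bv+\bb_t$ be the composition of all the corrections up
to time $t$. Let $Z_t$ be the phase-space map of a tracer that feels the
force $-\nabla U$ and undergoes every correction. Write its velocity as
$A_t\hat\bv+\bb_t$. Then $\hat\bv$ has no jumps, and
\begin{equation}
 \dot\br=A_t\hat\bv+\bb_t,\qquad
 d\hat\bv/dt=-A_t^{-1}\nabla U(\br,t). \label{tracer}
\end{equation}
We also use $Z_t$ for the induced transport of measures. On densities this
acts as $F\mapsto A_t^{-3}F\circ Z_t^{-1}$.

With $n_t$ the number of test particles and $s=({\bf s}_p,s_E)$, put
\begin{equation}
 \theta_t=\frac{3wn_t}{2\Theta_t},\qquad
 h_t(s)=\eta_\delta(s)\,e^{-\theta_t(s_E-\bV_t\cdot{\bf s}_p)/2}.
\end{equation}
The comparison distribution is the solution of
\begin{equation}
 F_t=Z_t\Bigl(f_0+\int_0^tZ_{t'}^{-1}Q[h_{t'},\zeta_{t'},F_{t'}]\,dt'\Bigr).
 \label{F}
\end{equation}
On each trajectory this is a locally Lipschitz equation in $C^4$, so it is
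solvable for as long as its coefficients and $F_t$ remain bounded. Set
$X_t=\nu_t-F_t$ and
\[
 D_t=|\psi-\psi^0|+\|F_t-f_t\|_{C^4},\qquad
 D'_t=|A_t-1|+|\bb_t| .
\]
Let $\tau$ be the first time at which $\|X_t\|_*\ge\delta^{12}$ or
$D_t+D'_t\ge\varepsilon$, and put $\tau=t_*$ if there is none. Here
$\varepsilon$ is a small constant.

For $t<\tau$ the conserved number $N$ is bounded, and hence so are the
force and its derivatives. By (\ref{tracer}), $Z_t$ and $Z_t^{-1}$ have
bounded derivatives of every order. Collisions add mass only at
$|\bv|\le\Lambda$, so $\nu_t$ and $F_t$ are supported in a fixed velocity
ball. It follows that
\begin{equation}
 |\zeta-\zeta^0|\le C\bigl(\|X_t\|_*+D_t\bigr), \label{zeta}
\end{equation}
and the same bound holds for the errors in $\tN$, $\bV$ and $\Theta$. For
small $\varepsilon$ and $\delta_0$, the quantities $N_j$, $\tN$ and
$\Theta$ are therefore bounded away from zero. Since $wn_t\le N$,
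$\theta_t$ is bounded. Thus $h_t$ is admissible, and it satisfies
(\ref{mom}) because $\eta$ is even.

\subsection{The collision rates}

Consider a collision with $K>0$ that starts from a state obeying these
bounds. Then $|m|\le\delta$, the collision is allowed, and (\ref{corr1})
gives
\begin{equation}
 a=1-\frac{w(m^0_E-\bV\cdot\bmp^0)}{2\Theta}+O(w^2),\qquad
 \bV'-\bV_1=-\frac{w\bmp^0}{\tN}+O(w^2). \label{aexp}
\end{equation}
The list has $n=n_t+O(1)\le C/w$ entries, so (\ref{jac}) becomes
\[
 J=e^{-\theta_t(m^0_E-\bV\cdot\bmp^0)}\,[1+O(w)] .
\]
This lies between $\frac12$ and $2$ for small $\delta$.

Velocities and $\zeta$ change by $O(w)$ in the collision, so the reverse
mismatch is $-m^0+O(w)$. The functions $\sqrt\chi$ and $\sqrt{B_\alpha}$
are Lipschitz. The function $\sqrt{\eta_\delta}$ is even, is bounded by
$C\delta^{-2}$, and has Lipschitz constant $C\delta^{-3}$. Therefore
\begin{equation}
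 W=B_\alpha\,\chi\,h_t(m^0)\prod_lS_j(\br_l)+O(w\delta^{-5}). \label{Wexp}
\end{equation}
The same Lipschitz bound shows that (\ref{Wexp}) remains true when $K=0$.
The error vanishes outside the support of $\chi$.

Hence the rate (\ref{rate}) is $w^{-1}$ times the sum of
$d\Gamma_\alpha[h_t,\zeta,\nu]$ and a measure of total variation
$O(w\delta^{-5})$. Note that $w\delta^{-5}\le\sqrt w$. By (\ref{weak}) and
the lemma, the total collision rate before $\tau$ is at most $C/w$.

\subsection{Sampling error}

The measure $Z_t^{-1}\nu_t$ is unaffected by the flow and by the
corrections. In a collision it jumps by
$wZ_{t-}^{-1}(\sum_l\delta_{y_l}-\sum_l\delta_{x_l})$. Subtracting the mean
rate of these jumps leaves a martingale ${\cal M}_t$. By (\ref{Wexp}) and
(\ref{F}), for $t\le\tau$,
\begin{equation}
 Z_t^{-1}X_t=X_0+{\cal M}_t+\int_0^tZ_{t'}^{-1}
 \bigl(Q[h_{t'},\zeta,\nu]-Q[h_{t'},\zeta,F]\bigr)\,dt'+O(\sqrt w),
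 \label{X}
\end{equation}
where the last term is bounded in total variation. Let ${\cal M}'_t$ be the
corresponding martingale part of the finite-dimensional process
$(\psi,A,\bb)$, and put
\[
 Y=\sqrt w+\|X_0\|_*+\sup_{t\le\tau}
 \bigl(\|{\cal M}_t\|_*+|{\cal M}'_t|\bigr).
\]

Phase space has six dimensions, so point masses are bounded in the Hilbert
space $H^{-4}$. On measures supported in a fixed velocity ball,
$\|\cdot\|_*\le C\|\cdot\|_{H^{-4}}$. Both martingales have jumps of size
at most $Cw$, which occur at a rate at most $C/w$. Doob's inequality then
bounds their mean-square suprema by $Cw$. The independence of the Poisson
samples gives, as in (\ref{var}),
\[
 \mathbb E\|X_0\|^2_{H^{-4}}\le Cw\int f_0(1+f_0)\,d\lambda .
\]
Hence $\mathbb E\,Y^2\le Cw$. Applying (\ref{weak}) and Gronwall's
inequality to (\ref{X}), we find
\begin{equation}
 \|X_t\|_*\le CY,\qquad t\le\tau . \label{Xb}
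\end{equation}

\subsection{Systematic error}

A collision sends $(A,\bb)$ to $(aA,\,a\bb+\bV'-a\bV_1)$. By (\ref{aexp}),
the jump is $w\,{\sf M}_t\,m^0+O(w^2)$, where ${\sf M}_t$ is a bounded
matrix that depends only on the state before the collision. The drift of
$(A,\bb)$ is therefore
\[
 {\sf M}_t\sum_\alpha\Gamma_\alpha[s\,h_t,\zeta,\nu]+O(\sqrt w).
\]
The components of $s\,h_t$ are admissible. By (\ref{weak}), we may replace
$\nu$ by $F_t$ with an error $C\|X_t\|_*$. The lemma shows that
$\Gamma_\alpha[\delta^4(\cdot-s),\zeta,F_t]$ is Lipschitz in $s$, so
(\ref{mom}) gives $\Gamma_\alpha[s\,h_t,\zeta,F_t]=O(\delta^2)$. Together
with (\ref{Xb}), this yields
\begin{equation}
 D'_t\le C(\delta^2+Y),\qquad t\le\tau . \label{Db}
\end{equation}

A collision changes $\psi_j$ by $(p-q)w\psi_j/2N_j+O(w^2)$. The collisional
drift of $\psi_j$ is thus
\[
 -\frac{\psi_j}{2N_j}\bigl(\Gamma_{(j,1,2)}-\Gamma_{(j,2,1)}\bigr)
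 [h_t,\zeta,\nu]+O(\sqrt w).
\]
We compare this with (\ref{mesh}), using (\ref{strong}), (\ref{cons}) and
(\ref{weak}) for the total rates. The Hamiltonian term is Lipschitz in
$\zeta$. With (\ref{zeta}) and (\ref{Xb}), we obtain
\begin{equation}
 |\psi-\psi^0|\le C(\delta^2+Y)+C\int_0^tD_{t'}\,dt' . \label{psib}
\end{equation}

The solution $f$ satisfies (\ref{F}) with $Z^0$, $\delta^4$ and $\zeta^0$
in place of $Z$, $h$ and $\zeta$. Apply Gronwall's inequality to
(\ref{tracer}) and its derivatives. It shows that $Z_t-Z^0_t$, and the
difference of the inverses, are bounded in $C^4$ on bounded sets by
\[
 C\sup_{t'\le t}D'_{t'}+C\int_0^t|\zeta-\zeta^0|\,dt' .
\]
The functions $f_0$ and $Q[\delta^4,\zeta^0,f]$ have compact support and
are bounded in $C^5$. Transporting them by $Z$ instead of $Z^0$ therefore
changes them in $C^4$ by at most a constant times this amount. The
remaining difference between the two equations is bounded by
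(\ref{strong}) and (\ref{cons}). Hence $\|F_t-f_t\|_{C^4}$ also obeys the
bound (\ref{psib}), and Gronwall's inequality gives
\begin{equation}
 D_t\le C(\delta^2+Y),\qquad t\le\tau . \label{Dfin}
\end{equation}

By Chebyshev's inequality, $Y\le L\sqrt w$ with probability at least
$1-C/L^2$. On this event $Y\le c\,\delta^{12}$. If $c$ and $\delta_0$ are
small enough, (\ref{Xb}), (\ref{Db}) and (\ref{Dfin}) then give
\[
 \|X_\tau\|_*\le\tfrac12\delta^{12},\qquad
 D_\tau+D'_\tau\le\tfrac12\varepsilon .
\]
Neither stopping threshold is reached, so $\tau=t_*$. Since
$\|\nu_t-f_t\|_*\le\|X_t\|_*+CD_t$, Theorem~\ref{th:conv} follows.

\end{document}
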